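\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\VR}{\mathrm{VR}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\slow}{\mathrm{sl}}

\newtheorem{dfn}{Definition}[section]
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{rmk}[dfn]{Remark}
\newtheorem{ex}[dfn]{Example}

\title{Three-spheres in the Vietoris--Rips complexes of torus grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T_{n,n}$ be the product of two $n$-cycles with the sum metric. Adams, Adetowubo, Barriga-Acosta, Feng, and Sterling conjectured that the Vietoris--Rips complex $\VR(T_{n,n};k)$ is homotopy equivalent to $S^3$ for a countable family of pairs $(n,k)$, and proved this for $(7,4)$. We find all such pairs: they are those with $n/2<k<3n/5$, together with those with $5k=3n+1$ and $n\ge 8$. At every other scale $k>n/2$ the third homology vanishes. For $n\geq 8$ we identify the sphere with a Tor term in the K\"unneth formula of Carlsson and Filippenko. That formula predicts survival up to scale about $2n/3$, but the sphere is filled earlier by five-point configurations modelled on the perfect Lee code. We also show that $\VR(T_{5s,5s};3s)$ is a wedge of $10s^2-1$ four-spheres, and that the unit square torus with the sum metric has Vietoris--Rips complex homotopy equivalent to $S^3$ at all scales in $(1/2,3/5)$.
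\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The \emph{Vietoris--Rips complex} $\VR(X;r)$ of a metric space $X$ has as simplices the finite subsets of diameter at most $r$. Its homology, as $r$ varies, is the persistent homology $PH_*(X)$ used in topological data analysis. At small scales the complex recovers the space from which $X$ was sampled. At larger scales it acquires new topology, which is understood for very few spaces. The main example is the circle, for which one sees $S^1,S^3,S^5,\ldots$ in turn \cite{Ad,AA}.

The torus is a natural next case. With the maximum metric it reduces to the circle \cite{AA,GP}, and Adamaszek and Adams \cite{AA} raised the question of the other $\ell^p$ metrics. For the sum metric, Carlsson and Filippenko \cite{CF} compare the complex of a product with a model in which the two coordinates are filtered separately. The model obeys a K\"unneth formula, and the comparison is an isomorphism on $PH_0$ and $PH_1$ but not in general. See \cite{Mi} for approximations in other $\ell^p$ metrics.

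Let $C_n$ be the $n$-cycle with its path metric, and let $T_{n,n}=C_n\times C_n$ carry the sum metric. These \emph{torus grids} were studied by Adams, Adetowubo, Barriga-Acosta, Feng, and Sterling \cite{AABFS}. They show that $\VR(T_{n,n};k)$ is a torus for $2\le k\le (n-1)/3$, and they determine it for $n=3k$ and $n=3k-1$. On the basis of homology computations they conjecture that it is a $3$-sphere for a countable family of pairs $(n,k)$, and they prove this for $(n,k)=(7,4)$. Our main result settles the conjecture by giving the complete list of pairs; the proof is in Section~\ref{sec:class}.

\begin{thm}\label{thm:main}
Let $n\ge3$ and $k\ge0$ be integers. Then $\VR(T_{n,n};k)\simeq S^3$ if and only if
\[
\frac n2<k<\frac{3n}5,\qquad\text{or}\qquad 5k=3n+1\ \text{ and }\ n\ge8 .
\]
For every other $k>n/2$ we have $H_3(\VR(T_{n,n};k);\Z)=0$.
\hfill$\square$
\end{thm}

\begin{rmk}
The second family lies above the threshold $3n/5$. It exists because of a parity obstruction; see Lemma~\ref{lem:parity}.
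\end{rmk}

The K\"unneth formula of \cite{CF} explains where the sphere comes from. Put $q=\lceil n/3\rceil$. For $n\geq4$ the module $PH_1(C_n)$ is the single bar $(1,q)$, and by the computation of Tor of bars in \cite{CF},
\[
\mathrm{Tor}_1\big((1,q),(1,q)\big)\cong(q+1,2q).
\]
This is a bar in degree $3$ for the model $\bigcup_{i+j\le k}\VR(C_n;i)\times\VR(C_n;j)$. To represent it, choose three vertices cutting the regular $n$-gon into arcs of at most $q$ edges, and extend the triangle they span to a triangulation $\Pi$ of the polygon with no new vertices. Then $\partial\Pi\subset \VR(C_n;1)$ and $\Pi\subset\VR(C_n;q)$, and the bar is represented by the $3$-sphere
\[
J=(\partial\Pi\times\Pi)\cup(\Pi\times\partial\Pi).
\]
The comparison map sends $J$ to $\VR(T_{n,n};q+1)$. The next result is proved in Section~\ref{sec:tor}.

\begin{thm}\label{thm:tor}
If $n\ge8$ and $\VR(T_{n,n};k)\simeq S^3$, then the comparison map $J\to\VR(T_{n,n};k)$ is a homotopy equivalence.
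\hfill$\square$
\end{thm}

So the Tor class accounts for all the topology in this range, although it dies near $3n/5$ and not at the predicted scale $2q$. When $3n/5$ is an integer we can say what replaces it, and we can also pass to the continuous torus. Both statements are proved in Section~\ref{sec:examples}.

\begin{thm}\label{thm:lee}
For $s\ge1$, the complex $\VR(T_{5s,5s};3s)$ is homotopy equivalent to a wedge of $10s^2-1$ copies of $S^4$.
\hfill$\square$
\end{thm}

\begin{thm}\label{thm:cont}
Give $\T=\R^2/\Z^2$ the sum metric. For $1/2<r\le r'<3/5$ we have $\VR(\T;r)\simeq S^3$, the inclusion into $\VR(\T;r')$ is a homotopy equivalence, and the inclusion into $\VR(\T;3/5)$ is null-homotopic.
\hfill$\square$
\end{thm}

We turn to the method and the plan of the paper. Like \cite{CF}, we work with ordered tuples and compare the complex with a model that separates the two coordinates. We remove the discrepancy by changing one coordinate of one vertex at a time. The discrepancy can be removed in all degrees here because we use the diagonal coordinates $u=x+y$ and $v=x-y$. Once the $v$-coordinates of a tuple are fixed, the diameter condition becomes a system of bounds on differences of $u$-coordinates.

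In Section~\ref{sec:tuples} we attach to this system a number, the \emph{speed} of the tuple. It plays a role like that of the winding fraction in \cite{AA}. We show that the complex of slow tuples does not depend on how the $u$-coordinate is discretized (Theorem~\ref{thm:comparison}). The coarsest discretization gives a join of two complexes of a circle.

In Section~\ref{sec:slow} we show that below scale $2n/3$ this join is $S^3$, and that a tuple fails to be slow only if it contains a certain configuration of five points, which then fills the sphere. In Section~\ref{sec:grids} we decide when the grid contains such a configuration and treat the remaining scales. Standard facts about realizations and circles are collected in Section~\ref{sec:appendix}.

\begin{ex}
For $n\le 6$ no $3$-sphere occurs. The table lists all scales $k$ with $\VR(T_{n,n};k)\simeq S^3$ for $7\le n\le 20$. The scales in bold belong to the second family.
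\begin{center}\small
\begin{tabular}{c|cccccccccccccc}
$n$&7&8&9&10&11&12&13&14&15&16&17&18&19&20\\ \hline
$k$&4&{\bf5}&5&--&6&7&7,\,{\bf8}&8&8&9&9,\,10&10,\,{\bf11}&10,\,11&11
\end{tabular}
\end{center}
Apart from Theorem~\ref{thm:lee}, we do not determine the homotopy type at the other scales.
\hfill$\square$
\end{ex}

\section{Tuples on the torus}\label{sec:tuples}

In this section and the next, $n>0$ is a real number and $\T=\R^2/n\Z^2$ has the sum metric $d$. We fix a scale $r\in[n/2,n)$ and put
\[
\delta=n-r\in(0,n/2].
\]
Section~\ref{sec:rows} rewrites the diameter condition, and Section~\ref{sec:comp} uses this to compare different finite subsets of $\T$.

\subsection{Rows and speed}\label{sec:rows}

In the coordinates $u=x+y$, $v=x-y$ we have $\T=\R^2/\Lambda$, where $\Lambda$ is spanned by $(n,n)$ and $(n,-n)$, and $d$ is induced by the maximum norm. Points are written in these coordinates unless we say otherwise. A \emph{row} is a fiber of $v:\T\to\R/n\Z$. It is a circle parametrized by $u\in\R/2n\Z$. The \emph{antipode} of $p$ is $p^*=p+(n,0)$.

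Call $p,p'\in\T$ {\bf linked} if $p'-p$ has a representative $(a,t)$ with $|t|<\delta$. This depends only on the rows of $p$ and $p'$. Since $\delta\le n/2$, the number $t=t(p,p')$ is unique, and $a=a(p,p')$ is unique modulo $2n$.

\begin{lem}\label{lem:linked}
We have $d(p,p')\le r$ if and only if either $p,p'$ are not linked, or $a(p,p')$ has a representative in $[-r,r]$.
\end{lem}
\begin{proof}
The antipodal map rotates each of the two circle factors by half a turn, so $d(p,p')=n-d(p^*,p')$. Thus $d(p,p')>r$ if and only if $p'-p$ has a representative $(a,t)$ with $|t|<\delta$ and $|a-n|<\delta$.
\end{proof}

\begin{dfn}
Let $b\le r$. A finite set or tuple of points is {\bf $b$-admissible} if for each linked pair $a(p,p')$ has a representative in $[-b,b]$. We then use this representative.

A {\bf closed walk} in such a tuple is a cyclic sequence of entries in which consecutive entries are linked. Its {\bf displacement} is the sum of $a(p,p')$ over its steps, and its {\bf mean} is the displacement divided by the number of steps. The {\bf speed} of the tuple is the largest mean of a closed walk. The tuple is {\bf slow} if its speed is less than $\delta$.
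\end{dfn}

By Lemma~\ref{lem:linked}, $r$-admissible means of diameter at most $r$. The speed is attained on a walk without repeated entries, lies in $[0,b]$, depends only on the underlying set, and does not increase on passing to subsets.

Fix the rows of a tuple $(p_0,\ldots,p_m)$ and lift its $u$-coordinates to $\R^{m+1}$. The $r$-admissible tuples lift to a locally finite disjoint union of nonempty convex polyhedra
\begin{equation}\label{eq:Q}
Q_c=\{(u_0,\ldots,u_m)\ :\ u_j-u_i-c_{ij}\le r\text{ for all linked }i,j\}.
\end{equation}
Here the constants $c_{ij}=-c_{ji}\in n\Z$ are defined by $a(p_i,p_j)=u_j-u_i-c_{ij}$. The displacement of a closed walk is $-\sum c_{ij}$, summed over its steps. So displacements and speed are constant on $Q_c$.

\begin{lem}\label{lem:straighten}
If the speed on $Q_c$ is $\mu$, then $Q_c$ contains a $\mu$-admissible tuple. In this tuple, every step of a closed walk of mean $\mu$ has $a=\mu$.
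\end{lem}
\begin{proof}
A finite system $u_j-u_i\le w_{ij}$ is solvable if every closed walk has nonnegative total weight: take $u_j$ to be the least weight of a walk ending at $j$. Apply this with $w_{ij}=\mu+c_{ij}$. The last statement holds because numbers that are at most $\mu$ and have mean $\mu$ all equal $\mu$.
\end{proof}

\subsection{The Comparison Theorem}\label{sec:comp}

Fix a finite set $R$ of rows, and let $X$ be their union, a disjoint union of circles. Let $W_m\subset X^{m+1}$ be the space of slow $r$-admissible tuples. Deleting entries makes $W_\bullet$ a semi-simplicial space, and we write $W$ for its realization.

For a finite set $P\subset X$ and $b\le r$, let $K(P,b)$ be the complex of $b$-admissible subsets of $P$, and let $K^\slow(P,b)$ be the subcomplex of slow ones. Thus $K(P,r)=\VR(P;r)$. We identify a simplicial complex, up to homotopy, with the realization of its set of ordered tuples (Section~\ref{sec:appendix}). This gives a map $K^\slow(P,b)\to W$. If the vertices are moved continuously along their rows so that the simplices stay $r$-admissible, then this map changes by a homotopy, because speeds do not change.

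\begin{dfn}
Suppose that $P$ meets every row in $R$. For $p\in P$ let $g(p)>0$ be the increase in $u$ from $p$ to the next point of $P$ in its row. The pair $(P,b)$ is {\bf fine} if
\begin{enumerate}
\item[(F1)] $g(p)<2(n-b)$ for all $p\in P$, and
\item[(F2)] whenever $p,p'\in P$ are linked and a real number $a<\delta$ represents $a(p,p')$, we have $a+g(p')\le b$.
\end{enumerate}
\end{dfn}

Taking $p=p'$ in (F2) shows that $g(p)\le b$.

\begin{thm}\label{thm:comparison}{\bf (Comparison Theorem)}
If $(P,b)$ is fine, then the map $K^\slow(P,b)\to W$ is a weak homotopy equivalence.
\end{thm}
\begin{proof}
Regard $X$ as a graph with vertex set $P$. For $\sigma\in K^\slow(P,b)$ let $X_\sigma$ be the subgraph induced on $\sigma$, and put
\[
N_m=\bigcup_\sigma\sigma^{m+1}\ \subset\ V_m=\bigcup_\sigma X_\sigma^{m+1}.
\]
Since $X_\sigma\cap X_\tau=X_{\sigma\cap\tau}$, facts (A2) and (A3) of Section~\ref{sec:appendix} show that $N_\bullet\to V_\bullet$ is an equivalence on realizations. By Lemma~\ref{lem:level} below and (A1), so is $V_\bullet\to W_\bullet$.
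\end{proof}

It remains to compare the two tuple spaces one level at a time. The use of a lattice of solutions connected by single-coordinate moves is in the spirit of \cite{Pr}.

\begin{lem}\label{lem:level}
We have $V_m\subset W_m$, and the inclusion is a weak homotopy equivalence.
\end{lem}
\begin{proof}
Fix the rows of the entries and lift to $\R^{m+1}$. Let $P_i\subset\R$ be the lift of the points of $P$ in the $i$th row. A \emph{cube} is a product whose $i$th factor is a point of $P_i$ or an interval between consecutive points of $P_i$. For each $Q_c$ of speed less than $\delta$, put
\[
D_c=\Big\{z\in\prod_iP_i\ :\ z_j-z_i-c_{ij}\le b\text{ for all linked }i,j\Big\},
\]
and let $|D_c|\subset Q_c$ be the union of the cubes with all vertices in $D_c$.

We first check that the lift of $V_m$ is $\bigcup_c|D_c|$. The vertices of a cube in the lift of $V_m$ are slow and $b$-admissible. The intervals $[-b,b]+2n\Z$ are $2(n-b)$ apart, so by (F1) adjacent vertices have the same constants $c$. Hence the cube lies in some $|D_c|$. Conversely, take a cube in $|D_c|$, and let $\sigma\subset P$ be the set of endpoints of its factors. Endpoints of two different factors occur in a common vertex, and the two endpoints of one factor differ by at most $b$. So $\sigma$ is $b$-admissible. A closed walk in $\sigma$ gives a closed walk on the indices, with the same number of steps and the same displacement $-\sum c_{ij}$, where $c_{ii}=0$. So $\sigma$ is slow, and the cube lies in the lift of $V_m$.

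The polyhedra $Q_c$ are contractible, so it now suffices to show that each $|D_c|$ is nonempty and contractible. The inclusion is then an equivalence of the lifts, and hence of their quotients by the deck group.

By Lemma~\ref{lem:straighten} there is a real vector with $u_j-u_i-c_{ij}\le\delta$ for all linked $i,j$. Round each $u_i$ up to $z_i\in P_i$, and let $z_i^-<u_i$ be the preceding point of $P_i$. Then $z_j^--z_i-c_{ij}<\delta$, so (F2) gives $z_j-z_i-c_{ij}\le b$. Thus $D_c\ne\emptyset$.

The set $D_c$ is closed under coordinatewise maximum and minimum. So each finite subset lies in a set $I=\{z\in D_c:z^0\le z\le z^1\}$ with $z^0,z^1\in D_c$, and it is enough to contract the union of the cubes with vertices in $I$.

Let $z\in I$ with $z\neq z^1$, and let $S=\{j:z_j<z_j^1\}$. We claim that for some $j\in S$, replacing $z_j$ by the next point $z_j^+$ of $P_j$ gives a point of $I$. If not, then for each $j\in S$ there is a linked index $i$ with
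\[
z_j^+-z_i-c_{ij}>b .
\]
This $i$ lies in $S$, since otherwise $z_j^1-z_i^1\geq z_j^+-z_i$ and $z^1$ would violate the same bound. By (F2) we have $z_j-z_i-c_{ij}\ge\delta$. Iterating $j\mapsto i$ produces a closed walk of mean at least $\delta$, a contradiction. This proves the claim.

As $I$ is closed under maxima, the coordinates that can be raised at $z$ span a single cube of positive dimension. Now delete the vertices of $I$ in order of increasing $\sum z_i$. Each vertex other than $z^1$ has a nonempty simplex as its link when it is deleted. So the homotopy type never changes, and we end with the point $z^1$.
\end{proof}

\subsection{Two columns}\label{sec:columns}

Let $P_\circ$ be the set of points of $X$ with $u\in\frac n2\Z$. The pair $(P_\circ,n/2)$ is fine: all gaps equal $n/2$, and an element of $\frac n2\Z$ that is less than $\delta$ is at most $0$.

The set $P_\circ$ lies on two \emph{columns}, the images of the lines $u=0$ and $u=n/2$. Each column is a circle parametrized by $v\in\R/2n\Z$, and meets $P_\circ$ in the preimage $\widetilde R\subset\R/2n\Z$ of $R\subset \R/n\Z$. Linked points on different columns have $a=\pm n/2$. Linked points on the same column have $a=0$ or $a=n$, and the second case occurs exactly when their distance in $\R/2n\Z$ exceeds $r$. Therefore
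\begin{equation}\label{eq:join}
K(P_\circ,n/2)=\VR(\widetilde R;r)*\VR(\widetilde R;r),
\end{equation}
where $*$ denotes the join.

\section{Slow tuples}\label{sec:slow}

In this section we assume $n/2\le r<2n/3$, so that $n/3<\delta\le n/2$. We also assume that consecutive rows of $R$ are at most $r$ apart. We determine $W$ and the tuples that it omits.

\begin{dfn}
A {\bf pentagon} is an $r$-admissible set of five points $p_i$, $i\in\Z/5$, in which consecutive points are linked and the numbers $a_i=a(p_i,p_{i+1})$, $t_i=t(p_i,p_{i+1})$ satisfy, possibly after the reflection $v\mapsto-v$,
\[
\sum a_i=3n,\qquad\sum t_i=n,\qquad t_i+t_{i+1}\ge\delta\ \text{ for all }i.
\]
\end{dfn}

Since $|t_i|<\delta$, all the $t_i$ are positive. Hence $\delta\le t_i+t_{i+1}\le n-\delta$, and nonconsecutive points of a pentagon are not linked. A $b$-admissible set can contain a pentagon only if $b\ge3n/5$.

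\begin{thm}\label{thm:slow}
Under the assumptions above, the following hold.
\begin{enumerate}
\item An $r$-admissible set is slow if and only if it contains no pentagon.
\item Let $\gamma_0,\gamma_1$ be polygons in the two factors of \eqref{eq:join}, each winding once around its column. Then $S^3\cong\gamma_0*\gamma_1\to W$ is a weak homotopy equivalence.
\item If $\sigma\subset X$ is a pentagon, then $\partial\sigma\to W$ is a weak homotopy equivalence.
\end{enumerate}
\end{thm}
\begin{proof}
A pentagon has a closed walk of mean $3n/5\geq\delta$, so it is not slow. The converse is Lemma~\ref{lem:fast} below, and this gives (1).

By (1), every simplex of $K(P_\circ,n/2)$ is slow. Since $r$ is less than a third of the length $2n$ of a column, $\gamma_i\to\VR(\widetilde R;r)$ is a homotopy equivalence by (A4). Now (2) follows from \eqref{eq:join} and Theorem~\ref{thm:comparison}. Statement (3) follows from (2) and Lemma~\ref{lem:kill} below.
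\end{proof}

The first of the two lemmas is the source of the constant $3/5$.

\begin{lem}\label{lem:fast}
An $r$-admissible set of speed $\mu\ge\delta$ contains a pentagon.
\end{lem}
\begin{proof}
Moving within $Q_c$ changes neither the numbers $t$ nor the displacements of closed walks. So by Lemma~\ref{lem:straighten} we may assume that the set is $\mu$-admissible and has a closed walk all of whose steps have $a=\mu$. Repeat this walk periodically and lift it to the plane. After a translation we get points $p_j=(j\mu,v_j)$, $j\ge0$, with $v_0=0$ and with periodic increments $t_j=v_{j+1}-v_j\in(-\delta,\delta)$. Since $(hn,hn)\in\Lambda$ for $h\in\Z$, admissibility gives
\begin{equation}\label{eq:adm}
|v_j-v_i-hn|<\delta\quad\Longrightarrow\quad(j-i)\mu-hn\in[-\mu,\mu]+2n\Z .
\end{equation}
We have $\mu<2\mu<2n-\mu$, because $0<\mu\le r<2n/3$. So \eqref{eq:adm} with $j-i=2$ and $h=0$ gives $|t_j+t_{j+1}|\ge\delta$. Consecutive increments therefore have the same sign, and after a reflection we may assume
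\begin{equation}\label{eq:two}
t_j>0,\qquad t_j+t_{j+1}\ge\delta\qquad\text{for all }j.
\end{equation}

Suppose first that $\mu<3n/5$. Say that $j$ lies in \emph{band} $h$ if $|v_j-hn|<\delta$, and in that case put $e_j=j\mu-hn$. By \eqref{eq:adm} with $i=0$ we have $e_j\in[-\mu,\mu]+2n\Z$. The gap between consecutive bands has length $n-2\delta<\delta$, so by \eqref{eq:two} it contains at most two of the $v_j$. No band is skipped, since $t_j<\delta$. So from one index lying in a band to the next such index, $e_j$ changes by one of
\[
\mu,\qquad \mu-n,\qquad 2\mu-n,\qquad 3\mu-n .
\]
Because $\mu<3n/5$, each of these has absolute value less than $2n-2\mu$, the distance between the intervals $[-\mu,\mu]+2n\Z$. As $e_0=0$, it follows that $|e_j|\le\mu$ for every $j$ lying in a band. Thus $|v_j-j\mu|<\delta+\mu$ for infinitely many $j$. This is impossible, since $v_j\le j\max_it_i$ and $\max_it_i<\delta\le\mu$.

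Hence $3n/5\le\mu<2n/3$. Now $\mu<3\mu-n<2n-\mu$, so \eqref{eq:adm} with $j-i=3$ and $h=1$ gives $|v_{i+3}-v_i-n|\ge\delta$. Since $v_{i+3}-v_i<3\delta\le n+\delta$, we conclude that
\begin{equation}\label{eq:three}
v_{i+3}-v_i\le n-\delta\qquad\text{for all }i.
\end{equation}
By \eqref{eq:two} and \eqref{eq:three} we have $2\delta\le v_4<n$. Therefore $p_4$ and $p_0$ are linked, with
\[
t(p_4,p_0)=n-v_4\in(0,\delta),\qquad a(p_4,p_0)=3n-4\mu\in[-\mu,\mu].
\]
The closed walk $p_0,\ldots,p_4$ has $\sum a=3n$ and $\sum t=n$. The sums of two consecutive values of $t$ that involve the closing step are $n-(v_3-v_0)$ and $n-(v_4-v_1)$, and these are at least $\delta$ by \eqref{eq:three}. The other three sums are covered by \eqref{eq:two}. So the five points form a pentagon.
\end{proof}

The second lemma locates the boundary of a pentagon in $W$.

\begin{lem}\label{lem:kill}
Let $\sigma\subset X$ be a pentagon. Up to sign, $\partial\sigma$ is homologous in $W$ to a join $\gamma_0*\gamma_1$ as in Theorem~\ref{thm:slow}(2).
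\end{lem}
\begin{proof}
The proper faces of $\sigma$ are slow by Lemma~\ref{lem:fast}. Move the vertices along their rows, within $Q_c$, until every $a_i$ equals $3n/5$. This is possible because $3n/5\le r$ and only consecutive vertices are linked.

Now choose one point from each pair $\{p_i,p_i^*\}$. A step between a starred and an unstarred point has $a=-2n/5$, and any other step has $a=3n/5$. So every choice is $r$-admissible. If both kinds of points are chosen, then two or four steps are of the first type, the displacement around the five points is $\pm n$, and the set is slow.

Let $\Sigma$ be the boundary of the cross-polytope with opposite vertices $p_i,p_i^*$ for $0\le i\le3$. The cone $p_4*\Sigma$ is a $4$-ball having $\sigma$ as a facet, and all its other facets are slow. Hence $\partial\sigma$ is homologous to $\pm\Sigma$ in $W$.

Next move $p_0,\ldots,p_3$, together with their antipodes, until $p_0$ has $u=0$ and $a_0=a_1=a_2=n/2$. Do this by decreasing the $a_i$ linearly. The steps then stay in $[n/2,3n/5]$ or $[-n/2,-2n/5]$, so the simplices of $\Sigma$ stay $r$-admissible. At the end $p_0,p_2,p_0^*,p_2^*$ lie on the first column. Their consecutive gaps there are alternately $t_0+t_1$ and $n-t_0-t_1$, both of which lie in $[\delta,r]$. So they form a quadrilateral $\gamma_0$ that winds once around the column. Likewise $p_1,p_3,p_1^*,p_3^*$ form a quadrilateral $\gamma_1$ on the second column, and $\Sigma=\gamma_0*\gamma_1$.
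\end{proof}

\section{Torus grids}\label{sec:grids}

Now let $n\geq3$ and $k$ be integers, and write $K=\VR(T_{n,n};k)$. In diagonal coordinates, $T_{n,n}$ is the set of integer points with $u\equiv v\pmod2$. When $n/2<k<n$ we take $r=k$, we take $R$ to be the set of integer rows, and we write $K^\slow=K^\slow(T_{n,n},k)$. Then $\widetilde R=C_{2n}$.

All gaps in the grid equal $2$, and an integer $a<\delta$ satisfies $a+2\le\delta+1\le k$. Hence
\begin{equation}\label{eq:fine}
(T_{n,n},k)\text{ is fine whenever }n/2<k\le n-2 .
\end{equation}

Section~\ref{sec:class} proves Theorem~\ref{thm:main}, except for the scales $k\geq2n/3$, which need the separate argument of Section~\ref{sec:large}. Sections~\ref{sec:tor} and~\ref{sec:examples} prove the other theorems of the introduction.

\subsection{The classification}\label{sec:class}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $k\le n/2$ the complex is not a $3$-sphere, by Lemma~\ref{lem:small} below. For $k\ge2n/3$ we have $H_3(K)=0$ by Proposition~\ref{prp:large}. Every pair listed in the theorem satisfies $n/2<k<2n/3$, so it remains to treat this range. Here $n\ge5$ and $\delta\ge2$.

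By \eqref{eq:fine} and Theorems~\ref{thm:comparison} and~\ref{thm:slow}, we have $K^\slow\simeq S^3$, and $K^\slow$ consists of the simplices of $K$ containing no pentagon. If the grid has no pentagon, then $K=K^\slow\simeq S^3$. By Lemma~\ref{lem:parity} below, this happens exactly when $5k-3n<0$ or $5k-3n=1$. In the latter case $k<2n/3$ is equivalent to $n\geq8$.

Suppose that the grid has a pentagon $\sigma$. The map $H_3(K^\slow)\to H_3(K)$ is onto, because $K^\slow$ contains the $3$-skeleton of $K$. Its domain is generated by $\partial\sigma$, which bounds in $K$. So $H_3(K)=0$.
\end{proof}

We now supply the two lemmas.

\begin{lem}\label{lem:parity}
Let $n/2<k<2n/3$ and put $e=5k-3n$. The grid contains a pentagon if and only if $e=0$ or $e\ge2$.
\end{lem}
\begin{proof}
Up to translation and reflection, a pentagon in the grid amounts to integers $a_i\equiv t_i\pmod2$ with
\[
|a_i|\le k,\quad\sum a_i=3n,\quad|t_i|<\delta,\quad\sum t_i=n,\quad t_i+t_{i+1}\ge\delta .
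\]
Put $w_i=t_i+t_{i+1}-\delta\ge0$. Then $\sum w_i=2n-5\delta=e$, so $e\geq0$, and
\begin{equation}\label{eq:t}
t_i=n-2\delta-w_{i+1}-w_{i+3}.
\end{equation}
Conversely, any integers $w_i\ge0$ with sum $e$ define by \eqref{eq:t} integers with $\sum t_i=n$ and $t_i+t_{i+1}=\delta+w_i$. They satisfy $t_i\le n-2\delta<\delta$, and hence $t_i>0$. Note that $e\equiv k-n\pmod2$ and $e<k$.

If $e=1$, then exactly one $w_i$ is nonzero, so three of the $t_i$ equal $n-2\delta$. For these we have $a_i\equiv n\not\equiv k\pmod 2$, so $a_i\le k-1$. Then $\sum a_i\le5k-3<3n$, and there is no pentagon.

If $e=0$ or $e\ge2$, take $w=(e,0,0,0,0)$. Three of the $t_i$ equal $n-2\delta$ and two equal $n-2\delta-e$. If $e$ is even, they all have the parity of $k$, and we take the $a_i$ to be $k,k,k,k,k-e$. If $e$ is odd, we take $a_i=k-1$ for the first three, and $k$ and $k-e+3$ for the other two.
\end{proof}

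The next lemma uses distance non-increasing retractions, as in \cite{AV}.

\begin{lem}\label{lem:small}
If $k\le n/2$, then $K\not\simeq S^3$.
\end{lem}
\begin{proof}
We use the original coordinates $x,y$. If $k<\lfloor n/2\rfloor$, then $\VR(C_n;k)$ has a nonzero reduced Betti number by (A5). Each coordinate projection retracts $T_{n,n}$ onto one coordinate circle and is constant on the other. So the reduced Betti numbers of $K$ add up to at least $2$.

Let $k=\lfloor n/2\rfloor$. The map $C_n\to\{0,1\}$ sending $0$ to $0$ and all other points to $1$ does not increase distances. So $B=\VR(C_n\times\{0,1\};k)$ is a retract of $K$, and it suffices to find reduced homology of $B$ outside degree $3$.

If $n$ is even, each vertex of $B$ has exactly one non-neighbor, so $B\cong S^{n-1}$. This suffices unless $n=4$. In that case $T_{4,4}$ is the $4$-cube, and $K$ is a wedge of nine $3$-spheres \cite{AAcube}. If $n$ is odd, the non-edges of $B$ join $(x,0)$ to $(x\pm k,1)$ and form a cycle of length $2n$. By \cite{Ko}, the independence complex of a cycle of length $3j-1$, $3j$, or $3j+1$ is a wedge of one or two spheres of dimension $j-1$. This dimension is not $3$, as $2n\notin\{11,12,13\}$.
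\end{proof}

\subsection{Large scales}\label{sec:large}

Beyond scale $2n/3$ there are triangles that are not slow. We show that $3$-cycles can be pushed off them, using a homological form of the bad simplex argument (see \cite{HV}).

\begin{prp}\label{prp:large}
If $k\ge2n/3$, then $H_3(K;\Z)=0$.
\end{prp}
\begin{proof}
If $k\ge n-1$, then $K$ is a simplex or, for $n$ even and $k=n-1$, a cross-polytopal sphere of dimension $n^2/2-1\ge7$. So assume $2\le\delta\le n/3$. Then $n\ge6$ and $k\ge n/2+1$. By Lemma~\ref{lem:onto} below, it suffices to show that $K^\slow\to K$ is zero on $H_3$.

Define $\rho:P_\circ\to T_{n,n}$ by rounding $u$ up to the nearest grid point in the same row. If a linked pair has $|a|\le n/2$, then after rounding $a$ is an integer with $|a|<n/2+2\le k+1$. So $\rho$ is a simplicial map $K(P_\circ,n/2)\to K$. Sliding each point linearly to its image keeps all simplices $k$-admissible. Hence $\rho$ preserves slowness, and $K^\slow(P_\circ,n/2)\to K^\slow\to W$ is homotopic to the map of Theorem~\ref{thm:comparison}.

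By that theorem and \eqref{eq:fine}, the map $\rho:K^\slow(P_\circ,n/2)\to K^\slow$ is a homotopy equivalence. So $K^\slow\to K$ factors up to homotopy through $K(P_\circ,n/2)$. By \eqref{eq:join} this is the join of two copies of $\VR(C_{2n};k)$. These are simply connected by (A5), so their join is $4$-connected.
\end{proof}

\begin{lem}\label{lem:onto}
If $2\le\delta\le n/3$, then $H_3(K^\slow)\to H_3(K)$ is onto.
\end{lem}
\begin{proof}
For any closed walk we have $(\sum a,\sum t)\in\Lambda$. As $3(\delta-1)<n$, a closed walk with three steps has $\sum t=0$ and displacement $0$ or $\pm2n$. Call a triangle of $K$ \emph{fast} if its vertices are pairwise linked and its displacement is $\pm2n$.

We claim that a simplex with at most four vertices and no fast triangle is slow. Only closed walks with four steps need attention, and for these $\sum t\in\{0,\pm n\}$. If $\sum t=0$, then two consecutive values of $t$ have product at most $0$, so the ends of these two steps are linked. The walk splits into two triangles and has displacement $0$. If $\sum t=\pm n$, then $\delta>n/4$ and $k<3n/4$. The displacement is an odd multiple of $n$ of absolute value less than $3n$, so the mean is $\pm n/4$, which is less than $\delta$. This proves the claim.

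Let the \emph{core} of a simplex be the union of its fast triangles, and let $F_j\subset K$ be the subcomplex of simplices whose core has at most $j$ vertices. By the claim, the $3$-skeleton of $F_0$ lies in $K^\slow$, so it suffices to show that $H_3(K,F_0)=0$. For a simplex $\kappa$ equal to its own core, let $G_\kappa$ be the complex of sets $\tau$ disjoint from $\kappa$ such that $\kappa\cup\tau$ is a simplex with core $\kappa$. Then for $j\geq1$,
\[
H_3(F_j,F_{j-1})\cong\bigoplus_{|\kappa|=j}\widetilde H_{3-j}(G_\kappa).
\]
A nonempty core has at least three vertices. So we need $G_\kappa$ to be nonempty when $|\kappa|=4$, and nonempty and connected when $|\kappa|=3$.

Choose a fast triangle in $\kappa$. Its rows lie in an arc of length at most $\delta-1$, so at most $3\delta-2<n$ rows are linked to one of its vertices. Choose a row $L$ linked to none of them. Every grid point is within distance $k$ of some grid point of $L$, by Lemma~\ref{lem:linked}.

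If $|\kappa|=4$, the fourth vertex lies in a fast triangle of $\kappa$ and so is not in $L$. Take a grid point of $L$ within distance $k$ of it. This point is linked to at most one vertex of $\kappa$, so it is a vertex of $G_\kappa$. If $|\kappa|=3$, all grid points of $L$ are vertices of $G_\kappa$, and consecutive ones span edges of $G_\kappa$. Any other vertex $p$ of $G_\kappa$ is within distance $k$ of a grid point $p'\in L$. In $\kappa\cup\{p,p'\}$ the point $p'$ is linked to at most one other point, so $\{p,p'\}\in G_\kappa$. Thus $G_\kappa$ is connected.
\end{proof}

\subsection{The Tor class}\label{sec:tor}

We detect the class of $J$ with a trigonometric map, of the kind used for the circle in \cite{ABF}.

\begin{proof}[Proof of Theorem~\ref{thm:tor}]
By Theorem~\ref{thm:main} we have $n/2<k<2n/3$ and $K=K^\slow$. Let $P$ be the set of points with $u\in\frac12\Z$ and $v\in\Z$, and let $K_0=\VR(P;n/2)$. Let $E\subset K_0$ be the join of the two $2n$-gons formed by consecutive points of $P_\circ$ on the two columns.

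For the scale $r=n/2$ the pair $(P,n/2)$ is fine and there are no pentagons. So $E\to K_0$ is a homotopy equivalence, by Theorems~\ref{thm:comparison} and~\ref{thm:slow}. Now let $W$ be the space for the scale $r=k$. Points linked at scale $k$ are also linked at scale $n/2$, so the simplices of $K_0$ are $n/2$-admissible at scale $k$, and hence slow. The resulting map $K_0\to W$ is a weak equivalence, because $E\to W$ is.

In the original coordinates define
\[
\varphi(x,y)=(e^{2\pi ix/n},e^{2\pi iy/n})\in\C^2,
\]
and extend $\varphi$ linearly over simplices. If $d(p,p')\le n/2$, then the real inner product of $\varphi(p)$ and $\varphi(p')$ is $\cos\alpha+\cos\beta$ with $\alpha,\beta\ge0$ and $\alpha+\beta\le\pi$. This is nonnegative, so $\varphi$ maps $K_0$ into $\C^2\setminus\{0\}$. The two polygons of $E$ go to regular polygons centered at $0$ in the complementary real planes $\{(z,\bar z)\}$ and $\{(iz,i\bar z)\}$. Thus $\varphi$ embeds $E$ as the boundary of a convex polytope containing $0$ in its interior. It follows that $\varphi:K_0\to\C^2\setminus\{0\}$ is a homotopy equivalence.

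For $n\ge8$ we have $q+1\le n/2$, so the comparison map sends $J$ into $K_0$ as well as into $K$. The map $\varphi$ sends $J$ homeomorphically onto the boundary of the product of two regular $n$-gons. Hence $J\to K_0$ is a homotopy equivalence, and $J\to W$ is a weak equivalence. The latter map factors through the weak equivalence $K\to W$, so $J\to K$ is a homotopy equivalence.
\end{proof}

\subsection{Examples: Lee codes and the continuous torus}\label{sec:examples}

At scale exactly $3n/5$ the pentagons are rigid. They are scaled translates of the two perfect Lee codes in $(\Z/5)^2$; see \cite{GW}.

\begin{proof}[Proof of Theorem~\ref{thm:lee}]
Here $n=5s$, $k=3s$, and $\delta=2s$. In a pentagon every $a_i$ equals $3s$, and by \eqref{eq:t} the $t_i$ all equal $s$ or all equal $-s$. So the pentagons are the cosets of the two subgroups of order $5$ generated by $(3s,s)$ and by $(3s,-s)$. There are $10s^2$ of them.

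We claim that each pentagon is a maximal simplex. By symmetry take $p_j=(3js,js)$, and let $p=(u,v)$ be within distance $k$ of every $p_j$. After translating by some $p_j$ we may assume $0\le v<s$. Then $p$ is linked to $p_{-1}$, $p_0$, and $p_1$, so modulo $10s$ the number $u$ lies in each of $[-6s,0]$, $[-3s,3s]$, and $[0,6s]$. This forces $u\equiv0$. If $v>0$, then $p$ is also linked to $p_2$, with $a\equiv6s\pmod{10s}$, which is not allowed. So $p=p_0$.

Thus $K$ is obtained from $K^\slow\simeq S^3$ by attaching $10s^2$ cells of dimension $4$. Each attaching map is a homotopy equivalence by Theorem~\ref{thm:slow}(3). The first cell makes the complex contractible, and each further cell adds a wedge summand $S^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Take $n=1$ and $1/2<r\le3/5$. The eight points with $u,v\in\frac12\Z$ span a cross-polytopal sphere $O\subset\VR(\T;1/2)$, which is the join of two quadrilaterals on the two columns.

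Any finite subset of $\T$ is contained in a finite set $P$ that contains the vertices of $O$ and has gaps at most $r-\delta=2r-1$ in each row that it meets. Let $R$ be the set of these rows. Then $(P,r)$ is fine, so $O\to K^\slow(P,r)$ is a homotopy equivalence by Theorems~\ref{thm:comparison} and~\ref{thm:slow}.

If $r<3/5$ there are no pentagons, and $K^\slow(P,r)=\VR(P;r)$. Passing to the directed union over $P$, we see that $O\to\VR(\T;r)$ is a homotopy equivalence. This gives the first two statements. If $r=3/5$, choose $P$ to contain the pentagon with vertices $(3j/5,j/5)$. By Theorem~\ref{thm:slow}(3), the inclusion $K^\slow(P,r)\to\VR(P;r)$ is null-homotopic. Hence $O$ is null-homotopic in $\VR(\T;3/5)$, which gives the last statement.
\end{proof}

\section{Appendix: realizations and circles}\label{sec:appendix}

A \emph{semi-simplicial space} $Y_\bullet$ is a sequence of spaces $Y_m$, $m\ge0$, with face maps satisfying the simplicial identities. Its realization is obtained from $\bigsqcup_mY_m\times\Delta^m$ by gluing along faces. We use the following standard facts; see \cite{ERW} for the first two.

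\begin{enumerate}
\item[(A1)] A map of semi-simplicial spaces that is a weak equivalence in each level induces a weak equivalence of realizations.
\item[(A2)] If $Y$ is a nonempty CW complex, then $m\mapsto Y^{m+1}$, with faces deleting entries, has contractible realization.
\item[(A3)] Let a CW complex be the union of contractible subcomplexes $Y_\sigma$, indexed by the nonempty simplices of a finite simplicial complex, with $Y_\sigma\cap Y_\tau=Y_{\sigma\cap\tau}$ and $Y_\emptyset=\emptyset$. A map between two such unions, with the same index complex, that sends each $Y_\sigma$ into $Y'_\sigma$ is a homotopy equivalence. This follows from the gluing lemma by adding one simplex at a time.
\end{enumerate}

By (A2) and (A3), the realization of the ordered tuples $m\mapsto\bigcup_\sigma\sigma^{m+1}$ of a finite simplicial complex maps to the complex by a natural homotopy equivalence. This is the identification made in Section~\ref{sec:comp}.

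We also use two results on circles, from \cite{Ad,AA}.

\begin{enumerate}
\item[(A4)] Let $Y$ be a finite subset of a circle of length $\ell$, let $r<\ell/3$, and suppose that consecutive points of $Y$ are at most $r$ apart. Then $\VR(Y;r)\simeq S^1$, and a loop that winds once around the circle generates the fundamental group.
\item[(A5)] Let $0\le k<N/2$. If $\frac l{2l+1}<\frac kN<\frac{l+1}{2l+3}$ for an integer $l\geq0$, then $\VR(C_N;k)\simeq S^{2l+1}$. If $\frac kN=\frac l{2l+1}$, then $\VR(C_N;k)$ is homotopy equivalent to a wedge of $N-2k-1$ copies of $S^{2l}$.
\end{enumerate}

\end{document}
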